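# Synchronization before connectivity: the giant component and the cores of the random graph process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jain, Mizgerd and Sawhney proved that the random graph process is globally synchronizing from the moment it is connected, at about $\frac12 n\log n$ edges. We show that its giant component synchronizes three times earlier, and we find the exact step: the one at which the last path of three degree-two vertices disappears. This happens at $\frac n6(\log n+4\log\log n+O_{\mathbb P}(1))$ edges, with a Gumbel limit law. We also show that the 3-core synchronizes as soon as the average degree tends to infinity, which is best possible, and that a large constant average degree suffices for every $k$-core with $k\ge4$.

## 1. Introduction

The homogeneous Kuramoto model on a graph $H$ is the gradient flow $\dot\theta=-\nabla\mathcal E(\theta)$ of
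$$\mathcal E(\theta)=\sum_{uv\in E(H)}\bigl(1-\cos(\theta_u-\theta_v)\bigr),\qquad \theta\in(\mathbb R/2\pi\mathbb Z)^{V(H)}.$$
The graph is *globally synchronizing* if almost every initial state converges to a constant state. As in [7], a state is *stable* if $\nabla\mathcal E=0$ and $\nabla^2\mathcal E\succeq0$. Call $H$ *benign* if all its stable states are constant. Benign graphs are globally synchronizing [1, §1].

Let $G_0\subset G_1\subset\cdots$ be the random graph process on $n$ vertices, so that $G_m$ has $m$ edges. We write "whp" for "with probability tending to 1 as $n\to\infty$".

### Previous results

Ling, Xu and Bandeira [9] showed that $G(n,p)$ is whp globally synchronizing for $p\gg n^{-1/3}\log n$. Kassabov, Strogatz and Townsend [8] reached $p\gg(\log n)^2/n$. Abdalla, Bandeira, Kassabov, Souza, Strogatz and Townsend [1] reached $p\ge(1+\varepsilon)\log n/n$, and McRae [10] gave another proof.

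The strongest result is that of Jain, Mizgerd and Sawhney [7]. Whp, $G_m$ is globally synchronizing for all $m\ge\tau$, where $\tau=(\frac12+o(1))n\log n$ is the connectivity time.

Random $r$-regular graphs are whp globally synchronizing for $r\ge35$ [10]. Carvallo, Groisman and Mitsche [3] showed that for $r=3$ they whp are not; see also [4, §13].

### New results

Before time $\tau$ the components evolve independently, so the natural question is whether each of them synchronizes. We answer it throughout the supercritical phase.

A *thread* is an induced path $uvw$ whose three vertices all have degree two. Put
$$\tau_*=\min\{m:\ G_{m'}\text{ has no thread for any }m'\ge m\}.$$

**Theorem 1.** *Fix $\varepsilon>0$. Whp, simultaneously for all $m\ge(1+\varepsilon)n/2$, the following are equivalent:*

- *(a) the largest component of $G_m$ is globally synchronizing;*
- *(b) every component of $G_m$ is benign;*
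- *(c) $G_m$ has no thread;*
- *(d) $m\ge\tau_*$.*

*Moreover, for every real $x$,*
$$\mathbb P\Bigl(\tau_*\le\frac n6(\log n+4\log\log n+x)\Bigr)\longrightarrow\exp\bigl(-\mathrm e^{-x}/162\bigr).$$

Since $\tau_*=(\frac13+o(1))\tau$ whp, Theorem 1 contains the theorem of [7]. It also shows that, for fixed $c>0$, the giant component of $G(n,c\log n/n)$ is whp globally synchronizing if $c>1/3$, and whp is not if $c\le1/3$.

The *$k$-core* is the largest subgraph of minimum degree at least $k$. For $k\ge3$ the logarithm disappears.

**Theorem 2.** *There are absolute constants $C$ and $k_0$ such that the following hold.*

- *(a) If $\omega\to\infty$, then whp the 3-core of $G_m$ is benign for all $m\ge\omega n$.*
- *(b) Whp, for all $m\ge Cn$ and all $k\ge4$, the $k$-core of $G_m$ is empty or benign.*
- *(c) Whp, for all $k\ge k_0$, the $k$-core is benign at every step from its first appearance onwards.*
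- *(d) Part (a) is sharp. For each sufficiently large fixed $d$, the 3-core of $G(n,d/n)$ fails to be globally synchronizing with probability bounded away from zero.*

The non-synchronized stable states found in [3] for cubic graphs are microscopic. Our method shows that no such states exist in any higher degree.

**Corollary 3.** *For each fixed $r\ge4$ there is $c>0$ such that whp every nonconstant stable state of a random $r$-regular graph has energy at least $cn$.*

The criterion in [7] needs low-degree vertices to be nonadjacent and to have no common neighbours. This fails at the densities considered here. We replace the iterative amplification of [1, 7, 8] by a deterministic localization result, Theorem 5. It extracts from a nonconstant stable state a small vertex set whose total degree is comparable to its number of internal edges. We make no attempt to optimize constants.

## 2. Preliminaries

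For $X\subseteq V(H)$, let $e(X)$ be the number of edges inside $X$ and $\partial X$ the set of edges leaving $X$. Write $e(X,Y)$ for the number of edges between disjoint sets, and $\deg_Xv$ for the number of neighbours of $v$ in $X$. Put
$$\operatorname{vol}X=\sum_{v\in X}\deg v=2e(X)+|\partial X|.$$

We take phases in $(-\pi,\pi]$ and set $z_v=\mathrm e^{i\theta_v}$. Stability means
$$\sum_{u\sim v}\sin(\theta_v-\theta_u)=0\quad\text{for all }v,\tag{1}$$
$$\sum_{uv\in E}\cos(\theta_u-\theta_v)(f_u-f_v)^2\ge0\quad\text{for all }f\in\mathbb R^{V}.\tag{2}$$
Combining (1) with (2) for $f=\mathbf 1_{\{v\}}$ gives
$$\sum_{u\sim v}z_u=r_vz_v,\qquad r_v=\sum_{u\sim v}\cos(\theta_u-\theta_v)\ge0.\tag{3}$$

We use three standard facts.

*Leaves.* By (3), a vertex $u$ of degree one has the same phase as its neighbour $u'$. Deleting $u$ preserves stability, as one sees by taking $f_u=f_{u'}$ in (2). In particular, trees are benign.

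*Acute equilibria.* Call a solution of (1) *acute* if $\cos(\theta_u-\theta_v)>0$ on every edge. On a connected graph its Hessian is positive definite on $\mathbf 1^\perp$, so its rotation orbit attracts an open set. Hence a connected graph with a nonconstant acute equilibrium is not globally synchronizing.

*Cheeger's inequality.* If $g\ge0$ and $|\partial X|\ge h\operatorname{vol}X$ for every subset $X$ of the support of $g$, then
$$\sum_{uv\in E}(g_u-g_v)^2\ge\frac{h^2}2\sum_vg_v^2\deg v.\tag{4}$$
Indeed, integrating over level sets gives $h\sum_vg_v^2\deg v\le\sum_{uv\in E}|g_u^2-g_v^2|$, and (4) follows by Cauchy–Schwarz.

The next lemma is a variant of the order-parameter estimates in [1, 8, 9]. Here $J$ is the all-ones matrix.

**Lemma 4.** *Let $H$ have $N$ vertices and adjacency matrix $A$. Let $p>0$ and $\alpha\le1/8$. Suppose $|x^{\mathsf T}(A-pJ)y|\le\alpha pN^2$ for all complex vectors $x,y$ with entries of modulus at most one. Then every stable state can be rotated so that at most $1000\alpha N$ vertices have $|\theta_v|>1/200$.*

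*Proof.* Rotate so that $\rho=N^{-1}\sum_vz_v\ge0$. Adding (2) for $f=\cos\theta$ and $f=\sin\theta$ gives
$$\sum_{u,v}A_{uv}\cos(\theta_u-\theta_v)\ge\sum_{u,v}A_{uv}\,\frac{1+\cos2(\theta_u-\theta_v)}2.$$
Apply the hypothesis with $y=(z_v)$, $\mathbf 1$, $(z_v^2)$ and $x=\bar y$. This yields $\rho^2+\alpha\ge\frac12-\alpha$, so $\rho\ge\frac12$.

Put $t=pN\rho$. By (3) and the hypothesis,
$$\sum_v|r_vz_v-t|=\|(A-pJ)z\|_1\le\alpha pN^2.$$
Since $r_v\ge0$, we have $t|z_v-1|\le|t-r_v|+|r_vz_v-t|\le2|r_vz_v-t|$. Therefore $\sum_v|z_v-1|\le4\alpha N$. Finally, $|\theta_v|>1/200$ implies $|z_v-1|>1/250$. ∎

## 3. Localization of stable states

Fix $\beta=1/100$, $M=5\cdot10^4$ and $L=10^7$. Given a state $\theta$, put
$$Z=\{v:|\theta_v|>\beta/2\},\qquad S=\{v:|\theta_v|>\beta\},\qquad Q=\{v:|\theta_v|\ge\pi/2\}.$$

**Theorem 5.** *Let $\theta$ be a nonconstant stable state on a connected graph $H$. Suppose $|\partial X|\ge\frac15\operatorname{vol}X$ for all $X\subseteq Z$.*

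- *(a) There is a nonempty connected set $T\subseteq Z$ with $\operatorname{vol}T\le Le(T)$ such that, if $H[T]$ is a tree on at most three vertices, then it is a thread.*
- *(b) If $H$ has minimum degree at least 3, there is a nonempty $K\subseteq Z$ with $e(K)\ge|K|$ and $\operatorname{vol}K\le Le(K)$.*
- *(c) If $H$ has minimum degree at least 4, there is a nonempty $K\subseteq Z$ with $\operatorname{vol}K\le L\,(e(K)-|K|)$.*

We keep the hypotheses of the theorem throughout this section. They imply $Z\ne V(H)$.

**Lemma 6.** *The set $Q$ is nonempty. If $Y$ is a set with $\cos\theta_u\ge1/3$ for all $u\notin Y$, then*
$$\operatorname{vol}S\le4M\sum_{v\in Q}\deg_Yv\le8M\,e(Y).$$

*Proof.* By connectivity, some vertex of maximal phase has a neighbour of smaller phase. If $Q$ were empty, (1) would fail at that vertex.

Let $g_v=\min\{1,(2|\theta_v|/\beta-1)_+\}$ and $\phi_v=\operatorname{sgn}(\theta_v)g_v$. Multiplying (1) by $\phi_v$ and summing gives
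$$\sum_{uv\in E}\sin(\theta_u-\theta_v)(\phi_u-\phi_v)=0.$$
At most $\operatorname{vol}Q$ edges meet $Q$, and each contributes at least $-2$.

An edge $uv$ avoiding $Q$ contributes a nonnegative amount, because $|\theta_u-\theta_v|<\pi$ and $\phi$ is monotone in the phase. If moreover $g_u\ne g_v$, then one endpoint has $|\theta|<\beta$, so $|\theta_u-\theta_v|<\pi/2+\beta$. In that case
$$|\sin(\theta_u-\theta_v)|\ge\tfrac12|\theta_u-\theta_v|\ge\tfrac\beta4|g_u-g_v|.$$
Since $|\phi_u-\phi_v|\ge|g_u-g_v|$, every edge avoiding $Q$ contributes at least $\frac\beta4(g_u-g_v)^2$. Consequently
$$\sum_{uv\in E}(g_u-g_v)^2\le(8/\beta+1)\operatorname{vol}Q=801\operatorname{vol}Q.$$
The function $g$ is supported on $Z$ and equals 1 on $S$. So (4) with $h=1/5$ gives $\operatorname{vol}S\le M\operatorname{vol}Q$.

For $v\in Q$, the real part of (3) gives
$$\sum_{u\sim v}\cos\theta_u\le0.\tag{5}$$
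Hence $\frac13(\deg v-\deg_Yv)\le\deg_Yv$, that is, $\deg v\le4\deg_Yv$. Since $Q\subseteq Y$, both inequalities follow. ∎

**Lemma 7.** *If a component $T$ of $H[S]$ is a tree on at most three vertices, then it is a thread.*

*Proof.* If $u\in T$ has degree one in $H$, its neighbour has the same phase and so also lies in $T$. Delete such vertices successively. The state stays stable, the graph stays connected, and $T$ stays a nonempty proper subset. It therefore suffices to treat the case where all vertices of $T$ have degree at least two: the conclusion then forces $|T|=3$, so nothing was deleted.

Let $v\in T$ be adjacent to all other vertices of $T$. By the symmetry $\theta\mapsto-\theta$, assume $\beta<\theta_v\le\pi$. Each $u\in T\setminus\{v\}$ has $j_u\ge1$ neighbours $x\ne v$, all outside $S$. By (3),
$$r_u\mathrm e^{i(\theta_v-\theta_u)}=1+\sum_{x\sim u,\ x\ne v}\mathrm e^{i(\theta_v-\theta_x)}.\tag{6}$$

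Suppose $\theta_v<\pi-\beta$. Then $\sin(\theta_v-\theta_x)>0$ for every $x\notin S$. By (6), also $\sin(\theta_v-\theta_u)>0$ for every $u\in T\setminus\{v\}$. This contradicts (1) at $v$.

Thus $\theta_v\ge\pi-\beta$. For $x\notin S$ we then have $|\theta_v-\theta_x-\pi|\le2\beta$, so $\cos(\theta_v-\theta_x)<-0.99$. Now (6) gives:

- if $j_u\ge2$, then $\cos(\theta_v-\theta_u)\le-(0.99j_u-1)/(j_u+1)<-0.3$;
- if $j_u=1$, then $r_u\le2\beta$.

Apply (2) with $f_v=1$, with $f_u=\frac12$ when $j_u=1$, and with $f=0$ elsewhere. The two edges at a vertex $u$ with $j_u=1$ together contribute $r_u/4\le\beta/2$, and there are at most two such vertices. Every other edge at $v$ contributes less than $-0.3$, and all remaining edges contribute zero.

Hence every neighbour of $v$ is a degree-two vertex of $T$. Since $\deg v\ge2$, $T$ is a thread. ∎

The next lemma shows that, when all degrees are at least three, the tree-like part of $H[S]$ cannot carry large phases.

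**Lemma 8.** *Suppose $H$ has minimum degree at least $k\in\{3,4\}$, and put $\kappa=\frac{\pi}{3(k-2)}$. Let $K$ be the vertex set of the 2-core of $H[S]$. Then $|\theta_v|\le\beta+\kappa$ for all $v\notin K$.*

*Proof.* Call an ordered pair $(v,q)$ of adjacent vertices *tame* if
$$-\beta-\kappa s_-\le\theta_v\le\beta+\kappa s_+,\qquad\text{where }s=\sin(\theta_q-\theta_v),\quad s_\pm=\max\{\pm s,0\}.$$
If $v\notin S$, every pair $(v,q)$ is tame.

**Claim.** If $(c,v)$ is tame for every neighbour $c\ne q$ of $v$, then $(v,q)$ is tame.

To deduce the lemma, order $S\setminus K$ so that each vertex has at most one neighbour among $K$ and the later vertices. Call that neighbour its parent; if there is none, choose any neighbour. By induction, each $v\in S\setminus K$ forms a tame pair with its parent. Indeed, every other neighbour of $v$ either lies outside $S$ or is an earlier vertex whose parent is $v$.

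We now prove the claim. By symmetry assume $\beta<\theta_v\le\pi$. Call the neighbours $c\ne q$ *children*; there are at least $k-1\ge2$ of them. Put $\gamma_c=\theta_v-\theta_c$ and $s_c=\sin\gamma_c$. By (1) and (3),
$$\sum_cs_c=s,\qquad\sum_c\cos\gamma_c\ge-\sqrt{1-s^2}.\tag{7}$$
Tameness gives $|\theta_c|\le\beta+\frac\pi3|s_c|$, so $-\pi/3<\gamma_c<3\pi/2$. If $\gamma_c\le0$, then $s_c\le0$, and tameness gives $\theta_c\le\beta<\theta_v$, which is absurd. So $\gamma_c>0$.

*Step 1: $\theta_v<\pi-0.06$.* Otherwise, for each child, $t=|\pi-\gamma_c|$ satisfies
$$t\le0.06+|\theta_c|\le0.07+\tfrac\pi3\sin t.$$
The function $t-\frac\pi3\sin t$ is increasing on $[\pi/3,\pi]$ and exceeds $0.14$ at $\pi/3$. Hence $t<\pi/3$ and $\cos\gamma_c<-\frac12$ for every child. This contradicts (7).

*Step 2: $\gamma_c<\pi$ for every child.* If $\gamma_c=\pi+t$ with $t\ge0$, then
$$\theta_v\ge\pi+t-\beta-\tfrac\pi3\sin t\ge\pi-\beta-(\tfrac\pi3-1)>\pi-0.06,$$
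contradicting Step 1.

*Step 3.* Every child now has $s_c>0$ and $-\beta\le\theta_c\le\beta+\kappa s_c$. Choose $c$ with $s_c$ minimal. Then $s_c\le s/(k-1)\le\frac12$, so $\arcsin s_c\le\frac\pi3s_c$. If $\gamma_c\le\pi/2$, then
$$\theta_v\le\beta+(\kappa+\tfrac\pi3)s_c=\beta+(k-1)\kappa s_c\le\beta+\kappa s,$$
as required.

Otherwise $\cos\gamma_c=-\sqrt{1-s_c^2}<-\sqrt{1-s^2}$. By (7), another child $c'$ has $\gamma_{c'}<\pi/2$, and so $\gamma_{c'}\le\frac\pi2s_{c'}$. Estimating $\theta_v$ through $c$ and through $c'$ gives
$$\pi-\beta-\tfrac\pi3s_c\le\theta_v\le\beta+\tfrac{5\pi}6s_{c'}.$$
Hence $\pi-2\beta\le\frac{5\pi}6(s_c+s_{c'})\le\frac{5\pi}6$, a contradiction. ∎

*Proof of Theorem 5.* (a) Lemma 6 with $Y=S$ shows that $S\neq\emptyset$ and $\operatorname{vol}S\le8Me(S)$. Some component $T$ of $H[S]$ satisfies the same inequality. Apply Lemma 7.

(b) Take $K$ from Lemma 8. That lemma allows the choice $Y=K$ in Lemma 6. So $K\supseteq Q$ is nonempty and $\operatorname{vol}K\le8Me(K)$. Since $K$ induces a 2-core, $e(K)\ge|K|$.

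(c) Take the same $K$. Now $|\theta_u|\le\pi/6+\beta$, and hence $\cos\theta_u>0.86$, for $u\notin K$. Let $K_2=\{v\in K:\deg_Kv=2\}$ and $K_3=K\setminus K_2$. Put
$$D=\sum_{v\in K_3}\deg_Kv\le3\sum_{v\in K}(\deg_Kv-2)=6(e(K)-|K|).$$
A vertex of $Q\cap K_2$ has at least two neighbours outside $K$. By (5), both its neighbours in $K$ have $\cos\theta<-0.72$. They therefore have $|\theta|>3\pi/4$ and lie in $Q$.

Let $P$ be a component of $H[Q\cap K_2]$. By the previous paragraph, all edges from $P$ to $K\setminus P$ end in $K_3$. We claim that
$$|P|\le\tfrac52e(P,K_3).$$
If $|P|=1$, then $e(P,K_3)=2$. If $|P|\ge2$, every vertex of $P$ has $|\theta|>3\pi/4$. There are at least $2|P|$ edges from $P$ to the complement of $K$, and each has cosine at most $\cos(7\pi/12-\beta)<-1/5$. The claim follows from (2) with $f=\mathbf 1_P$.

Summing over $P$ gives $|Q\cap K_2|\le\frac52D$, so $\sum_{v\in Q}\deg_Kv\le6D$. Lemma 6 now gives $\operatorname{vol}K\le144M(e(K)-|K|)$, and $144M\le L$. ∎

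## 4. The positive results

Give the edges of $K_n$ independent uniform arrival times in $[0,n]$. Let $G(d)$ consist of the edges that have arrived by time $d$. Then $G(d)\sim G(n,d/n)$, and the successive graphs form the process $(G_m)$.

Put $\eta=1/(500L)$ and $\xi=(\eta/\mathrm e)^2$, and let $d_0$ be a sufficiently large absolute integer. Let $W(d)$ be the vertex set of the $\lceil d/100\rceil$-core of $G(d)$. Call a set $X$

- *small* if $0<|X|\le\xi n$;
- *heavy* at time $d$ if $|X\cap W(d)|\ge|X|/4$.

**Lemma 9.** *Let $\omega\to\infty$. Whp the following hold in $G(d)$ for all $d\in[d_0,n]$.*

- *(R1) $|x^{\mathsf T}(A-\frac dnJ)y|\le100n\sqrt d$ for all complex $x,y$ with entries of modulus at most one.*
- *(R2) Every small $X$ has $e(X)\le\eta d|X|$.*
- *(R3) If $|U|\le\xi n$, then $G(d)-U$ has a subgraph with at least $0.98n$ vertices and minimum degree at least $(d+1)/100$.*
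- *(R4) A small set $X$ is heavy in each of the following cases:*
  - *(i) $e(X)\ge(1+\eta)|X|$;*
  - *(ii) $d\ge\omega$ and $e(X)\ge|X|$;*
  - *(iii) $d\ge0.3\log n$, and $X$ induces a connected graph that is not a tree on at most three vertices.*

*Proof.* We may assume $\omega\le0.3\log n$. We take union bounds over the intervals $d\in[j,j+1]$, for integers $d_0\le j<n$.

**(R1).** Consider time $j$ and fix $x,y\in\{\pm1\}^n$. Then $x^{\mathsf T}(A-\mathbb EA)y$ is a sum of independent centred variables bounded by 2, with total variance at most $2nj$. By Bernstein's inequality, its modulus exceeds $10n\sqrt j$ with probability at most $2\mathrm e^{-5n}$. Take a union bound over $x,y,j$, and extend to $[-1,1]^n$ by convexity.

Replacing $\mathbb EA$ by $\frac dnJ$ changes the form by at most $2n$. Whp at most $n$ edges arrive in each interval, which changes it by at most another $2n$. Splitting into real and imaginary parts gives (R1).

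**(R2).** The bound $\mathbb P(B\ge t)\le(\mathrm e\,\mathbb EB/t)^t$ for binomial $B$ gives
$$\sum_{|X|=s}\mathbb P\bigl(e_{G(j+1)}(X)\ge\lambda s\bigr)\le\left[\frac{\mathrm en}s\Bigl(\frac{\mathrm ejs}{\lambda n}\Bigr)^{\lambda}\right]^s.\tag{8}$$
Take $\lambda=\eta j$ and $1\le s\le\xi n$. Then $\mathrm es/(\eta n)\le(s/n)^{1/2}$, so (8) is at most $(s/n)^{3s}\le n^{-3}$. Sum over $s$ and $j$.

**(R3).** This follows deterministically from (R1). Successively delete from $G(d)-U$ vertices of degree less than $(d+1)/100$. Suppose this lasts $\lceil n/100\rceil$ steps, and let $Y$ and $Y'$ be the deleted and remaining sets at that point. Then $e(Y,Y')\le|Y|(d+1)/100$. But (R1) gives $e(Y,Y')\ge0.98d|Y|-100n\sqrt d$, a contradiction for large $d_0$.

**(R4).** Fix $j$, a small set $X$ and a subset $X'\subseteq X$. Let $W_X$ be the vertex set of the $\lceil(j+1)/100\rceil$-core of $G(j)-X$. A vertex with at least $(j+1)/100$ neighbours in $W_X$ at time $j$ belongs to $W(d)$ for all $d\in[j,j+1]$.

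So if (R1) holds and $X'\cap W(d)=\emptyset$ for some such $d$, the following event occurs: $|W_X|\ge0.98n$, and each vertex of $X'$ has fewer than $(j+1)/100$ neighbours in $W_X$ at time $j$. This event is independent of the edges inside $X$. Condition on $G(j)-X$, and apply Markov's inequality to $100^{-B}$ for each of the independent binomial neighbour counts $B$. The probability of the event is at most
$$\Bigl(100^{(j+1)/100}\,\mathrm e^{-0.99\cdot0.98j}\Bigr)^{|X'|}\le\mathrm e^{-0.9j|X'|}.\tag{9}$$

A non-heavy $s$-set contains such an $X'$ with $|X'|>3s/4$, and there are at most $2^s$ choices of $X'$. Let $\lambda\in\{1,1+\eta\}$. By (8) and (9), the probability that (R1) holds and, at some time in $[j,j+1]$, some small non-heavy $s$-set spans at least $\lambda s$ edges is at most
$$\left[2\mathrm e^{-0.6j}\,\frac{\mathrm en}s\Bigl(\frac{\mathrm ejs}{\lambda n}\Bigr)^\lambda\right]^s\le\mathrm e^{-js/2}\,(s/n)^{\lambda-1}.$$
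For $\lambda=1+\eta$, the sum over $s$ and $j\ge d_0$ is $O(n^{-\eta})$. For $\lambda=1$, the sum over $s$ and $j\ge\omega-1$ is $O(\mathrm e^{-\omega/2})$. This proves (i) and (ii).

For (iii), triangles are covered by (ii), so let $|X|\ge4$. Whp, at no time $d\ge0.3\log n$ does a connected set of four or five vertices contain four vertices outside $W(d)$. Indeed, counting spanning trees and using (9), the probability that (R1) holds and this fails is at most
$$\sum_{j\ge0.3\log n-1}O(nj^4\mathrm e^{-3.6j})=o(1).$$
It follows that $X$ meets $W(d)$, so each component of $X\setminus W(d)$ has a neighbour in $X\cap W(d)$. It also follows that the components adjacent to any one vertex of $X\cap W(d)$ have at most three vertices in total. Hence $X$ is heavy. ∎

**Proposition 10.** *Assume the conclusions of Lemma 9, and let $d\ge d_0$. Let $H$ be either a nonempty $k$-core of $G(d)$ with $k\ge3$, or, if $d\ge0.3\log n$, the union $H_*$ of all components of $G(d)$ that are not trees on at most three vertices.*

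*Then $H$ is connected, and $|\partial X|\ge\frac15\operatorname{vol}X$ holds in $H$ for every small $X\subseteq V(H)$. Moreover, $H$ is benign in each of the following cases:*

1. *$H=H_*$ and it has no thread;*
2. *$H$ is the 3-core and $d\ge\omega$;*
3. *$H$ is a $k$-core with $k\ge4$.*

*Proof.* Volumes and boundaries are taken in $H$. Every vertex of $W(d)\cap V(H)$ has degree at least $d/100$ in $H$. This is clear for $H_*$ and for $k\ge d/100$; for smaller $k$ the $k$-core contains $W(d)$. By (R2), every small heavy $X\subseteq V(H)$ therefore satisfies
$$L\,e(X)\le d|X|/500<d|X|/400\le\operatorname{vol}X.\tag{10}$$

*Expansion.* We must show $e(X)\le\frac25\operatorname{vol}X$, and it suffices to treat connected small $X$. If $X$ is heavy, use (10). If $X$ is not heavy and $H$ is a core, (R4) gives $e(X)<(1+\eta)|X|\le\frac{1+\eta}3\operatorname{vol}X$. If $X$ is not heavy and $H=H_*$, then $X$ is a tree on at most three vertices and is not a whole component. Then $e(X)\le2$ and $|\partial X|\ge1$, which suffices.

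*Connectivity.* Since $H$ has no isolated vertices, expansion shows that each component has more than $\xi n$ vertices. By (R1), disjoint sets $X,Y$ of more than $\xi n$ vertices satisfy
$$e(X,Y)\ge d\xi^2n-100n\sqrt d\ge n.\tag{11}$$
So $H$ is connected.

*Stable states.* The graph $H$ is an induced subgraph of $G(d)$ on more than $\xi n$ vertices. By (R1), Lemma 4 applies with $p=d/n$ and $\alpha=100/(\xi^2\sqrt d)\le\xi/1000$. Any nonconstant stable state can thus be rotated so that $|Z|\le\xi n$, and then Theorem 5 applies. By (10), none of the sets it produces is heavy. In each case this is impossible.

1. By (R4)(iii), the set $T$ of Theorem 5(a) is a tree on at most three vertices. Hence it is a thread.
2. The set $K$ of Theorem 5(b) contradicts (R4)(ii).
3. The set $K$ of Theorem 5(c) has $e(K)\ge(1+4/L)|K|$, contradicting (R4)(i). ∎

*Proof of Theorem 2(a)–(c).* Whp $G(d_0)$ has fewer than $d_0n$ edges. Assuming, as we may, that $\omega\le\log n$, whp $G(\omega)$ has fewer than $\omega n$ edges. So Proposition 10 gives (a), and gives (b) with $C=d_0$.

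By (R2) and the edge count, every set $X$ spans at most $d_0|X|/\xi$ edges of $G(d_0)$. For $k>2d_0/\xi$, the $k$-core is therefore empty up to time $d_0$. This gives (c). ∎

## 5. Threads and the proof of Theorem 1

Sokolov and Ermentrout [11] observed that sufficiently long induced paths create non-synchronized stable states. We show that three degree-two vertices are enough.

For a thread $uvw$, let $a$ and $b$ be the other neighbours of $u$ and $w$. We call them its *ends*, and we call $au,uv,vw,wb$ its *four edges*.

**Lemma 11.** *If a connected graph has a thread lying on a cycle of length at least five, then it is not globally synchronizing.*

*Proof.* Here $a\ne b$, so every cycle through $uv$ contains the four edges and at least one more.

Let $\psi:\mathbb R\to\mathbb R$ be an odd increasing homeomorphism equal to $\sin$ on $[-\pi/2,\pi/2]$, and let $\Psi(t)=\int_0^t\psi$. For $x\in\mathbb R^V$ and each oriented edge $yy'$, put $\delta_{yy'}=x_{y'}-x_y$, except that
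$$\delta_{uv}=-\delta_{vu}=x_v-x_u+2\pi.$$
The function $\sum_{yy'\in E}\Psi(\delta_{yy'})$ is invariant under adding a constant to $x$, and it is coercive modulo constants. At a minimizer, $\psi(\delta)$ is a circulation.

The sum of $\delta$ around an oriented cycle is $2\pi$ if the cycle traverses $u\to v$, is $-2\pi$ if it traverses $v\to u$, and is $0$ otherwise. In particular the circulation is nonzero. Decompose it as a positive combination of directed cycles on whose edges $\delta>0$. Each of these cycles has positive sum, so it traverses $a\to u\to v\to w\to b$.

The four edges therefore carry the total weight $s>0$ of the decomposition, and every edge carries at most $s$. Summing $\delta$ around one of the cycles gives $4\psi^{-1}(s)<2\pi$. So $|\delta|<\pi/2$ on every edge, and $x\bmod2\pi$ is a nonconstant acute equilibrium. ∎

*Proof of Theorem 1.* Put
$$d_1=1+\varepsilon/2,\qquad d_2=0.3\log n,\qquad d_3=\tfrac13(\log n+3.5\log\log n).$$
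Whp every $G_m$ with $m\ge(1+\varepsilon)n/2$ equals $G(d)$ for some $d\ge d_1$. We use the classical fact that whp each of these graphs has exactly one component with at least $n^{2/3}$ vertices [2, Ch. 6].

Apart from its four edges, a thread meets $3n-10$ pairs of vertices, all of which must be non-edges.

**Step 1. Whp, at every time in $[d_1,d_3]$, some thread lies on a cycle of length at least five in a component of linear size.**

Fix $\delta>0$ with $(1-\delta)d_1>1$, and fix a set $U$ of $\lfloor\delta n\rfloor$ vertices. Whp $G(d_1)-U$ has a component $B$ with $\Omega(n)$ vertices. Condition on the arrival times of all pairs avoiding $U$.

Let $(d,d')$ be $(d_1,d_2)$ or $(d_2,d_3)$. For each potential path $uvw$ in $U$, consider the event that, for some distinct $a,b\in B$,

- the edges $au,uv,vw,wb$ arrive by time $d$, and
- no other edge meeting $\{u,v,w\}$ arrives by time $d'$.

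Its probability is $|B|(|B|-1)(d/n)^4(1-d'/n)^{3n-10}$. So the number $Y$ of these events that occur has mean $\Theta(nd^4\mathrm e^{-3d'})$. This is $\Theta(n^{0.1})$ in the first case and $\Theta(\sqrt{\log n})$ in the second.

Events for distinct intersecting paths are incompatible. For disjoint paths, the joint probability is the product of the probabilities times $(1-d'/n)^{-9}=1+o(1)$. Hence $\mathbb EY^2\le\mathbb EY+(1+o(1))(\mathbb EY)^2$, and whp $Y>0$. The resulting path is a thread throughout $[d,d']$, and a path from $b$ to $a$ in $B$ completes the cycle.

**Step 2. Whp no new thread appears after time $d_3$.**

The last of the four edges of such a thread arrives in an interval $(t,t+1]$, where $t=d_3+i$ and $i\ge0$ is an integer. The other $3n-10$ pairs have not arrived by time $t$. So the expected number of such threads is at most
$$\sum_{t=d_3+i<n}n^5\cdot\frac4n\Bigl(\frac{t+1}n\Bigr)^3\Bigl(1-\frac tn\Bigr)^{3n-10}=O(nd_3^3\mathrm e^{-3d_3})=O\bigl((\log n)^{-1/2}\bigr).$$

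**Step 3. Whp every thread of $G(d_3)$ lies on a cycle of length at least five in the largest component.**

The expected number of threads with $a=b$ is $O(d_3^4\mathrm e^{-3d_3})=o(1)$. By (R4)(iii), the sets $\{a,u,v,w\}$ and $\{u,v,w,b\}$ are heavy. Since $u,v,w\notin W(d_3)$, both ends lie in $W(d_3)$. This set is connected by Proposition 10, and it has at least $0.98n$ vertices by (R3).

**The equivalence.** For $d\in[d_1,d_3]$, Step 1 and Lemma 11 show that (a)–(d) all fail. Now let $d\ge d_3$.

- Step 2 gives (c)⇔(d).
- Proposition 10 gives (c)⇒(b), since trees are benign.
- (b)⇒(a) holds because benign graphs are globally synchronizing.
- Steps 2 and 3, together with Lemma 11, give (a)⇒(c).

**The limit law.** Let $d=\frac13(\log n+4\log\log n+x)$, which exceeds $d_3$ for large $n$. Let $N$ count the threads of $G(d)$ with distinct ends. Then
$$\mathbb EN=\frac{n(n-1)\cdots(n-4)}2\Bigl(\frac dn\Bigr)^4\Bigl(1-\frac dn\Bigr)^{3n-10}\sim\frac12nd^4\mathrm e^{-3d}\longrightarrow\frac{\mathrm e^{-x}}{162}.$$

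In the $r$th factorial moment of $N$, tuples of vertex-disjoint five-vertex paths contribute $(1+o(1))(\mathbb EN)^r$. Group the other tuples by their finitely many overlap patterns. A connected component of the union that contains $j$ thread vertices contributes a factor of at most $n^{1+o(1)}\mathrm e^{-jd}=n^{1-j/3+o(1)}$. Every component has $j\ge3$, and a component containing two distinct threads has $j\ge4$. So overlapping tuples contribute $o(1)$, and $N$ converges to a Poisson variable with mean $\mathrm e^{-x}/162$.

By Steps 2 and 3, the events $\{N=0\}$ and $\{\tau_*\le|E(G(d))|\}$ differ by probability $o(1)$. Whp $|E(G(d))|=dn/2+o(n)$, and the limit is continuous in $x$. The stated law follows. ∎

## 6. Sharpness for the 3-core, and regular graphs

*Proof of Theorem 2(d).* We use the subgraph and phase pattern that Carvallo, Groisman and Mitsche [3] introduced for cubic graphs, together with their idea of correcting an approximate equilibrium. Fix $d\ge d_0$, and let $H$ be the 3-core of $G(d)$.

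*A spectral gap.* Whp $G(d)$ has at most $dn$ edges. By Proposition 10 and (11), whp every set $X$ containing at most half the vertices of $H$ has $|\partial X|\ge\operatorname{vol}X/(2d)$. Apply (4) to the positive and negative parts of $f$ minus its median. This gives
$$\sum_{uv\in E(H)}(f_u-f_v)^2\ge\mu\|f\|_2^2\quad\text{for }f\perp\mathbf 1,\qquad\mu=\frac1{8d^2}.\tag{12}$$

*The obstruction.* For $R\ge3$, let $\Gamma_R$ be a 4-cycle $v_1v_2v_3v_4$ in which each $v_i$ is joined to the root of its own full binary tree of depth $R$. Suppose $H$ satisfies (12) and contains a copy of $\Gamma_R$ whose non-leaves have no further neighbours. Let $s=s_R$ solve
$$3\arcsin s+2\sum_{i=1}^R\arcsin(2^{-i}s)=2\pi.$$
The left side increases with $s$ and with $R$. At $s=1$ and $R=3$ it is at least $3\pi/2+7/4>2\pi$. So $0<s_R\le s_3<1$. Define $\sigma>0$ by $\arcsin s_3=\pi/2-4\sigma$.

Define a state $\theta$ as follows.

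- Cycle vertices have phase $\pm\sum_{i=0}^R\arcsin(2^{-i}s)=\pm(\pi-\frac12\arcsin s)$.
- Tree vertices at depth $\ell$ have phase $\pm\sum_{i=\ell+1}^R\arcsin(2^{-i}s)$.
- The sign is $+$ for $v_1,v_2$ and their trees, and $-$ for $v_3,v_4$ and their trees.
- All other vertices have phase $0$.

Then (1) holds except at the $2^{R+2}$ leaves, where the error has modulus $2^{-R}s$. Thus $\|\nabla\mathcal E(\theta)\|_2\le2^{1-R/2}$. The angular distance across every edge is at most $\pi/2-4\sigma$.

For $f\perp\mathbf 1$ with $\|f\|_2\le\sigma$, every edge cosine of $\theta+f$ is at least $\sin2\sigma$. On the boundary of this ball, (12) and Taylor's theorem give
$$\mathcal E(\theta+f)-\mathcal E(\theta)\ge\tfrac12\mu\sigma^2\sin2\sigma-2^{1-R/2}\sigma.$$
Fix $R=R(d)$ so that the right side is positive. The minimum over the ball is then attained in its interior, at an acute equilibrium. This equilibrium is nonconstant, as one sees by comparing $v_1$ with a leaf. So $H$ is not globally synchronizing.

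*Its probability.* Fix a set $U$ of $\lfloor\xi n\rfloor$ vertices and condition on $G(d)-U$. By (R3), whp the 3-core $B$ of this graph has at least $0.98n$ vertices. Let $Y$ count the copies of $\Gamma_R$ whose leaves lie in $B$ and whose non-leaves lie in $U$ and have no further neighbours. Every such copy lies in $H$.

Since $\Gamma_R$ has equally many vertices and edges, $\mathbb EY=\Theta(1)$. Any union of two copies has at least as many edges as vertices, so $\mathbb EY^2=O(1)$. Therefore $\mathbb P(Y>0)\ge(\mathbb EY)^2/\mathbb EY^2$ is bounded away from zero. ∎

*Proof of Corollary 3.* We use two standard properties that a random $r$-regular graph has whp.

- Its Laplacian has spectral gap at least some $\mu=\mu(r)>0$ [5].
- For some $\xi'=\xi'(r)>0$, every set $X$ of at most $\xi'n$ vertices has $e(X)\le(1+1/L)|X|$ [6, §4.6].

Rotate a nonconstant stable state so that $\rho=n^{-1}\sum_vz_v\ge0$. If $|Z|\le\xi'n$, the second property gives the expansion hypothesis of Theorem 5 and contradicts its conclusion (c). So $|Z|>\xi'n$.

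Since $|z_v-1|\le|z_v-\rho|+(1-\rho)\le2|z_v-\rho|$, we conclude that
$$2\mathcal E(\theta)=\sum_{uv\in E}|z_u-z_v|^2\ge\mu\sum_v|z_v-\rho|^2\ge\frac\mu4\sum_{v\in Z}|z_v-1|^2\ge\frac{\mu\xi'n}{4\cdot250^2}.\qquad∎$$
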